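\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}

\title[A maximum formula for the cone potential]{A Maximum Formula for the Cone Potential of Toric Gravitational Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Aksteiner's theorem that the cone potential of an asymptotically flat toric rod structure is strictly convex in the rod lengths. The potential is the maximum of an explicit family of affine functions of the lengths. Existence and uniqueness of the soliton data with prescribed rod directions, analyticity, the first law and the Hessian identity follow from this maximum and one Taylor expansion. The argument also covers nonparallel exterior rods. An appendix derives the tau factorization of the Belinski--Zakharov determinant from the inverse of a Cauchy matrix.
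\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The toric gravitational instantons considered here are Ricci-flat four-manifolds whose orbit space is a half-plane. Its edge is cut by $N$ turning points into rods, and over each rod a circle of the torus shrinks to a point. The circles and the $N-1$ finite rod lengths can be prescribed independently if conical singularities are allowed \cite{KL,LiSun}. A length vector is called balanced when all cone angles equal $2\pi$. The uniqueness problem asks whether given circles and asymptotic periods can be balanced in more than one way.

This problem is finite-dimensional. Andersson, Dahl and Nilsson showed that the metrics are Belinski--Zakharov (BZ) solitons \cite{BZ}, described by a positive weight at each turning point; they obtain the weights by a degree argument \cite{ADN}. For asymptotically flat (AF) ends, Aksteiner \cite{Aksteiner} introduced the cone potential
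\[
 \Phi(\ell)=\sum_j\ell_jb_j-2M,
\]
where $\ell_j$ are the lengths, $2\pi e^{-b_j}$ the cone angles and $M$ the mass. His strict convexity theorem \cite[Theorem~6.2]{Aksteiner} says that $\Phi$ is real analytic on the positive orthant, and expresses its Hessian as a positive sum of squares. Since $\nabla\Phi=b$, there is at most one balanced length vector. The argument was adapted in \cite[Appendix~B]{ADN4} to asymptotically locally flat (ALF) ends with four turning points.

Aksteiner's proof studies the map from weights to rod directions. A transport lemma, proved with an auxiliary matrix pencil, describes the variations that preserve the directions. Differentiating a commutator equation gives a positive identity, and hence local invertibility. An analysis of degenerating weights proves properness, and a covering argument gives global invertibility. A further trace computation shows that $b$ is a gradient.

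Our main contribution replaces these steps by one maximization. The soliton data consist of a symmetric involution $T$ and a vector $v$, tied to the turning points by the commutator equation. We drop that equation. The pairs $(T,v)$ with the prescribed rod directions then form a set $\X$ that does not depend on the lengths, and we prove that
\begin{equation}\label{eq:max}
 \Phi(\ell)=\max_{(T,v)\in\X}\Bigl(\sum_j\ell_j\,b_j(T,v)-\|v\|^2\Bigr).
\end{equation}
The commutator equation returns as the condition for a critical point. The maximum is attained because $b_j$ grows at most logarithmically in $\|v\|$. As a maximum of affine functions, $\Phi$ is convex, with gradient $b$. Its Hessian is read from the quadratic term at the maximum. This gives the full theorem, stated below as Theorem~\ref{thm:main}, for AF and ALF rod data together.

A second, independent contribution is a direct proof of the tau factorization and the shift identities \cite[Propositions~2.1 and~2.2]{Aksteiner}, which are deduced there from a Cauchy--Pfaffian identity. We do not revisit the integral restrictions, the conditional existence criterion or the computer-assisted catalogue of that paper.

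Several ingredients have earlier sources. The pair $(T,v)$, the commutator equation, the use of lower triangular matrices, the square identity \eqref{eq:square} and the upper bound on the rods all occur in \cite{Aksteiner}. The relation between rod vectors, tridiagonal minors and inertia is classical, and appears for asymptotically locally Euclidean ends in \cite[Lemma~3.1]{ADNB}. Solving a matrix equation by optimizing a geodesically convex function is the method of Kempf and Ness \cite{KN}. Our logarithmic terms are weighted Busemann functions of the kind studied in \cite{KLM}. What is added here is formula \eqref{eq:max} and the proof built on it. From \cite{Aksteiner} we take the formulas defining the family, its rods and its mass. Every property of them that we need is proved below.

\paragraph{Conventions and organization.}
For a matrix $Y$, the leading $j\times j$ block is $Y_j$; for a vector $y$, the first $j$ entries form $y_{[j]}$. The adjugate is $\adj$, and $e_1,\ldots,e_N$ is the standard basis of $\R^N$. Section~\ref{sec:rods} defines the family and gives a normal form for pairs with prescribed rod directions. Section~\ref{sec:variational} solves the maximum problem, and Section~\ref{sec:potential} deduces the theorem. Appendix~\ref{app:tau} treats the tau identities.

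\section{The rods of a matrix pair}\label{sec:rods}

The rod formula of the soliton construction makes sense for any symmetric matrix and any vector. We show that the rod directions determine such a pair up to a triangular change of basis.

\subsection{Soliton pairs}
A \emph{pair} $p=(T,v)$ consists of a real symmetric $N\times N$ matrix and a vector in $\R^N$. Its \emph{rods} are the plane vectors
\begin{equation}\label{eq:rods}
 \mathsf r_j=(-1)^j(2A_j,D_j),\qquad
 A_j=v_{[j]}^T\adj(T_j)v_{[j]},\qquad D_j=\det T_j,
\end{equation}
for $0\le j\le N$, where $A_0=0$ and $D_0=1$.

Fix a rank $1\le k<N$. Given nodes $z_1<\cdots<z_N$ and weights $\omega_i>0$, put
\[
 Z=\diag(z_i),\qquad x=(\sqrt{\omega_i})_{i=1}^N,\qquad V=(x,Zx,\ldots,Z^{k-1}x).
\]
Let $P$ be the orthogonal projector onto the range of $V$, and let $\mathbf e=(0,\ldots,0,1)^T\in\R^k$. The \emph{soliton pair} of these data is defined by
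\begin{equation}\label{eq:soliton}
 a=V(V^TV)^{-1}\mathbf e,\qquad c=(I-P)Z^kx,\qquad T=2P-I,\qquad v=a-c.
\end{equation}
This is the positive reconstruction of \cite[Sections~4.3 and~4.4]{Aksteiner}. In the Killing frame with $\mathsf r_0=(0,1)$, the vectors \eqref{eq:rods} are the cone-normalized rods of the BZ metric, and its mass is given by $2M=\|v\|^2$.

A common translation of the nodes changes none of $P,a,c$. We therefore set $z_N=0$, so that the lengths $\ell_j=z_{j+1}-z_j$ determine $z_i=-\sum_{j\ge i}\ell_j$.

\subsection{Marked directions}
Fix nonzero vectors $\mathsf v_0,\ldots,\mathsf v_N\in\R^2$, with components $(\mathsf v_j^t,\mathsf v_j^\phi)$. Let $\alpha_j$ be the counterclockwise angle from $\mathsf v_{j-1}$ to $\mathsf v_j$. We assume throughout that
\begin{equation}\label{eq:marking}
 \mathsf v_0=(0,1),\qquad \mathsf v_N^\phi=(-1)^k,\qquad
 0<\alpha_j<\pi,\qquad \Bigl|\sum_{j=1}^N\alpha_j-k\pi\Bigr|<\frac\pi2.
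\end{equation}
Write $\mathsf v_1=-(L,\beta)$; then $L>0$ is the period scale and $\beta$ the twist. No integrality is assumed. A pair is \emph{matched} if there are real numbers $b_j=b_j(p)$ such that
\begin{equation}\label{eq:matched}
 \mathsf r_j=e^{b_j}\mathsf v_j,\qquad 1\le j\le N.
\end{equation}

If $T^2=I$, then $\mathsf r_N=\pm(2v^TTv,1)$, so a matched pair has $b_N=0$. The AF markings of \cite[Section~6.1]{Aksteiner} are those with $\sum_j\alpha_j=k\pi$. For them, the last equation in \eqref{eq:matched} is the AF alignment condition $v^TTv=0$. The other markings in \eqref{eq:marking} have nonparallel exterior rods, as for an ALF end.

\subsection{The triangular normal form}
Let $\mathcal L$ be the group of invertible lower triangular matrices, acting on pairs by $g\cdot(T,v)=(gTg^T,gv)$. The leading blocks of $g\cdot p$ are $g_jT_jg_j^T$ and $g_jv_{[j]}$. Hence
\begin{equation}\label{eq:scaling}
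 \mathsf r_j(g\cdot p)=(\det g_j)^2\,\mathsf r_j(p),
\end{equation}
and $\mathcal L$ preserves the set of matched pairs.

\begin{lemma}[Normal form]\label{lem:normal}
Matched pairs exist, and $\mathcal L$ acts on them freely and transitively. In a matched pair, $T$ has $k$ positive and $N-k$ negative eigenvalues.
\end{lemma}
\begin{proof}
Consecutive marked vectors have positive determinant, so $\mathsf v_{j+1}=-d_j\mathsf v_j-\gamma_j^2\mathsf v_{j-1}$ with $d_j\in\R$ and $\gamma_j>0$. Put
\begin{equation}\label{eq:jacobi}
 Q=\begin{pmatrix}\beta&\gamma_1&&\\ \gamma_1&d_1&\ddots&\\ &\ddots&\ddots&\gamma_{N-1}\\ &&\gamma_{N-1}&d_{N-1}\end{pmatrix},
 \qquad q=\sqrt{L/2}\;e_1.
\end{equation}
The rods of $(Q,q)$ begin with $\mathsf v_0,\mathsf v_1$. Expansion along the last row shows that they obey the same recurrence as the $\mathsf v_j$. Thus $(Q,q)$ is matched, with $b=0$.

For any pair $p$, let $w_j$ be the vector $\adj(T_j)v_{[j]}$ extended by zeros, and form the upper triangular matrix $U=(w_1,\ldots,w_N)$. Since $(Tw_j)_{[j]}=D_jv_{[j]}$,
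\begin{equation}\label{eq:green}
 w_j^Tv=A_j,\qquad w_i^TTw_j=A_iD_j\quad(i\le j).
\end{equation}
The matrix $T_j$, bordered by $v_{[j]}$ and a zero corner, has determinant $-A_j$. The Desnanot--Jacobi identity for its last two rows and columns gives
\begin{equation}\label{eq:square}
 U_{jj}^2=A_jD_{j-1}-A_{j-1}D_j=\tfrac12\det(\mathsf r_{j-1},\mathsf r_j).
\end{equation}
If $p$ is matched, then $\diag(e^{-b_j})U^T$ therefore belongs to $\mathcal L$. By \eqref{eq:green}, it sends $p$ to a pair that depends only on the marking. This proves transitivity. If $g\cdot p=p$, then $(\det g_j)^2=1$ by \eqref{eq:scaling}. The rule $w_j(g\cdot p)=(\det g_j)^2g^{-T}w_j(p)$ then gives $g^{-T}U=U$, so $g=I$.

Finally, $\mathsf r_j^\phi=\det(-T_j)$. If none of these minors vanishes, they change sign exactly $k$ times by the angle conditions in \eqref{eq:marking}. By Jacobi's rule, the number of sign changes is the number of negative eigenvalues of $-T$ \cite[Chapter~X]{Gantmacher}. If some minor vanishes, first replace $T$ by $T+\varepsilon vv^T$ with small $\varepsilon\ne0$. This changes $D_j$ to $D_j+\varepsilon A_j\ne0$. It preserves the open angle conditions and, since $D_N\ne0$, the inertia.
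\end{proof}

Applying freeness to $e^{tK}$ shows that, for a matched pair and a lower triangular matrix $K$,
\begin{equation}\label{eq:free}
 KT+TK^T=0,\quad Kv=0\qquad\Longrightarrow\qquad K=0.
\end{equation}

\section{The variational problem}\label{sec:variational}

Let $\X$ be the set of matched pairs with $T^2=I$. For $\ell\in\R_{>0}^{N-1}$, define
\[
 F_\ell(p)=\sum_{j=1}^{N-1}\ell_jb_j(p)-\|v\|^2,\qquad p=(T,v)\in\X.
\]
Call $p\in\X$ \emph{stationary} if $Z+vv^T$ commutes with $T$. The sign matrices $\diag(\pm1)\in\mathcal L$ preserve $\X$, $F_\ell$ and stationarity, and ``up to signs'' refers to their action. We identify the stationary pairs first with the maxima of $F_\ell$, and then with the matched soliton pairs.

\subsection{Exponential coordinates}
Fix $p=(T,v)\in\X$, and let $\mathfrak s$ be the space of symmetric matrices that anticommute with $T$. A symmetric matrix is orthogonal to $\mathfrak s$ for the trace form exactly when it commutes with $T$.

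For $g\in\mathcal L$, write $g^Tg=e^S$ with $S$ symmetric. Then
\[
 (gTg^T)^2=I\quad\Longleftrightarrow\quad Te^ST=e^{-S}
 \quad\Longleftrightarrow\quad S\in\mathfrak s.
\]
Let $g_S\in\mathcal L$ be the Cholesky factor with positive diagonal and $g_S^Tg_S=e^S$. By Lemma~\ref{lem:normal}, every point of $\X$ is, up to signs, of the form $p_S=g_S\cdot p$ with $S\in\mathfrak s$. Since $e^{-S}=g_S^{-1}g_S^{-T}$, equation \eqref{eq:scaling} gives
\begin{equation}\label{eq:chart}
 b_j(p_S)=b_j(p)-\log\det(e^{-S})_j,\qquad \|g_Sv\|^2=v^Te^Sv.
\end{equation}

To second order, $\log\det(e^{-S})_j$ equals
\[
 -\tr S_j+\tfrac12\bigl(\tr\,(S^2)_j-\tr(S_j^2)\bigr)
 =-\tr S_j+\tfrac12\sum_{m\le j<i}S_{im}^2.
\]
Multiply by $\ell_j$ and sum, using $\sum_j\ell_j\tr S_j=-\tr(ZS)$. The result is the expansion on which the proof rests:
\begin{equation}\label{eq:taylor}
 \begin{gathered}
 F_\ell(p_S)=F_\ell(p)-\tr\bigl((Z+vv^T)S\bigr)-\tfrac12\mathcal H(S)+O(\|S\|^3),\\
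 \mathcal H(S)=\sum_{i>j}(z_i-z_j)S_{ij}^2+\|Sv\|^2.
 \end{gathered}
\end{equation}
The linear term vanishes on $\mathfrak s$ exactly when $p$ is stationary. The form $\mathcal H$ is positive definite on $\mathfrak s$. Indeed, if $\mathcal H(S)=0$, then $S$ is diagonal and $Sv=0$, so \eqref{eq:free} applies with $K=S$.

\subsection{The maximum}
\begin{proposition}[Unique maximum]\label{prop:max}
For every $\ell\in\R_{>0}^{N-1}$ there is exactly one stationary pair, up to signs. It maximizes $F_\ell$ on $\X$.
\end{proposition}
\begin{proof}
The set $\X$ is nonempty, since it contains $g\cdot(Q,q)$ when $g\in\mathcal L$ and $g^Tg=(Q^2)^{-1/2}$. On $\X$, the eigenvalues of $T_j$ lie in $[-1,1]$, so \eqref{eq:rods} gives
\[
 e^{b_j}\|\mathsf v_j\|=\|\mathsf r_j\|\le1+2\|v\|^2.
\]
Thus $F_\ell\to-\infty$ as $\|v\|\to\infty$, and $v$ is bounded along a maximizing sequence. Each $b_j$ is then bounded above. Each is also bounded below, because all $\ell_j$ are positive and $b_N=0$. As $T$ is orthogonal, a subsequence of $(T,v,b)$ converges. The limit satisfies $T^2=I$ and \eqref{eq:matched}, so it is a maximum in $\X$. It is stationary by \eqref{eq:taylor}.

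Now let $p$ be any stationary pair, and let $0\ne S\in\mathfrak s$. Diagonalizing $S$ and using the Cauchy--Binet formula writes $\det(e^{-tS})_j$ as a positive combination of exponentials in $t$. Its logarithm is therefore convex, and so is $v^Te^{tS}v$. By \eqref{eq:chart}, the function $f(t)=F_\ell(p_{tS})$ is concave. By \eqref{eq:taylor}, $f'(0)=0$ and $f''(0)<0$. Hence $F_\ell(p_S)<F_\ell(p)$, and $p$ is the only maximum up to signs.
\end{proof}

\subsection{Recovery of the weights}
\begin{lemma}[Stationary pairs]\label{lem:weights}
Formula \eqref{eq:soliton} is a bijection from the positive weights whose soliton pair is matched onto the stationary pairs up to signs. For a stationary pair, every diagonal matrix commuting with $T$ is scalar.
\end{lemma}
\begin{proof}
For $(T,v)\in\X$, put $P=(I+T)/2$, $a=Pv$ and $c=a-v$. For a soliton pair this agrees with \eqref{eq:soliton}. The range $E$ of $P$ has dimension $k$ by Lemma~\ref{lem:normal}. Stationarity means that $Z+vv^T$ preserves $E$, that is,
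\begin{equation}\label{eq:shift}
 (I-P)Zy=(a^Ty)\,c\qquad(y\in E).
\end{equation}
For a soliton pair this holds on each column of $V$, because $V^Ta=\mathbf e$.

Conversely, assume \eqref{eq:shift}. Then $[Z,P]=ca^T-ac^T$, and
\begin{equation}\label{eq:nonzero}
 (a_i,c_i)\ne(0,0)\qquad(1\le i\le N).
\end{equation}
Otherwise $v_i=0$ and $T_{ij}=0$ for all $j\ne i$, which makes $\mathsf r_i$ parallel to $\mathsf r_{i-1}$.

Consider the linear map $\varphi:E\to\R^k$, $\varphi(y)=(a^TZ^my)_{m=0}^{k-1}$. Suppose that $\varphi(y)=0$ and $y\ne0$. By \eqref{eq:shift}, the $k+1$ vectors $y,\ldots,Z^ky$ lie in $E$, so they are dependent. The first $k$ of them then span a nonzero $Z$-invariant subspace of $E\cap a^\perp$. This subspace contains an eigenvector $e_i$ of $Z$, contrary to \eqref{eq:nonzero}. Thus $\varphi$ is bijective.

Put $x=\varphi^{-1}(\mathbf e)$. For a soliton pair this recovers $(\sqrt{\omega_i})$, so the weights are determined by the pair up to signs. In general, \eqref{eq:shift} shows that the columns of $V=(x,\ldots,Z^{k-1}x)$ lie in $E$ and that $c=(I-P)Z^kx$. The columns form a basis of $E$, since the first nonzero entry of $\varphi(Z^mx)$ is in place $k-m$. As $a\in E$ and $V^Ta=\mathbf e$, all of \eqref{eq:soliton} holds. No $x_i$ vanishes, for that would give $a_i=c_i=0$. A change of signs makes $x$ positive, and $\omega_i=x_i^2$ are the required weights.

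For the last assertion, $a$ and $c$ are orthogonal and nonzero: $V^Ta\ne0$, and $x,\ldots,Z^kx$ are independent since $k<N$. By \eqref{eq:nonzero}, $[Z,P]$ is then a skew matrix of rank two without a zero row. A nonscalar diagonal matrix commuting with $T$ would commute with $[Z,P]$ and split it into at least two nonzero skew blocks. Its rank would then be at least four.
\end{proof}

\section{Convexity of the cone potential}\label{sec:potential}

We now let the lengths vary. The set $\X$ stays fixed, and $F_\ell(p)$ is affine in $\ell$ for each $p$.

\subsection{The gradient and the Hessian}
\begin{theorem}[Strict convexity of the cone potential]\label{thm:main}
Fix a marking \eqref{eq:marking}. For each $\ell\in\R_{>0}^{N-1}$, exactly one positive weight vector has a matched soliton pair $(T,v)$, and it depends real-analytically on $\ell$. The potential $\Phi=\sum_j\ell_jb_j-2M$ is real analytic and strictly convex on $\R_{>0}^{N-1}$, and $\nabla\Phi=b$. For every $\delta\ell\ne0$, its Hessian $H=D_\ell b$ satisfies
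\begin{equation}\label{eq:hessian}
 \delta\ell^TH\,\delta\ell=\sum_{i>j}(z_i-z_j)K_{ij}^2+\|(K+K^T)v\|^2>0,
\end{equation}
where $K$ is the unique lower triangular matrix with $\delta T=KT+TK^T$ and $\delta v=Kv$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:max} and Lemma~\ref{lem:weights} give existence and uniqueness of the weights, together with the formula $\Phi(\ell)=\max_\X F_\ell$ announced in \eqref{eq:max}.

Fix $\ell$, and use the coordinates $p_S$ centred at its soliton pair $p$. Since $\mathcal H$ is positive definite, the analytic implicit function theorem gives a critical point $S(\ell')$ of $S\mapsto F_{\ell'}(p_S)$ for $\ell'$ near $\ell$, with $S(\ell)=0$. The coordinates $S'$ centred at $g\cdot p$ are related to ours by the analytic map $S=\log(g^Te^{S'}g)$. Hence $p_{S(\ell')}$ is critical in its own coordinates, and so is the stationary pair for $\ell'$. It is analytic in $\ell'$. So is the vector $x$, as the unique solution of the linear system $Px=x$, $\varphi(x)=\mathbf e$, and $x$ stays positive. This proves analyticity.

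The affine function $\ell'\mapsto F_{\ell'}(p)$ lies below $\Phi$ and touches it at $\ell$. Therefore $\nabla\Phi=b$.

Let $\dot S$ and $K$ be the derivatives of $S(\ell')$ and $g_{S(\ell')}$ at $\ell$ in the direction $\delta\ell$. Then $\dot S=K+K^T$, and $K$ is the matrix in the statement, unique by \eqref{eq:free}. We have $F_{\ell+t\delta\ell}=F_\ell+t\,\delta\ell\cdot b$. Differentiating its critical-point equation at $t=0$ and using \eqref{eq:chart} and \eqref{eq:taylor} gives
\[
 \mathcal H(\dot S,Y)=\delta\ell\cdot db(Y)=-\tr(\delta Z\,Y)\qquad(Y\in\mathfrak s).
\]
Here $\mathcal H(\cdot,\cdot)$ is the symmetric bilinear form of $\mathcal H$, and $db$ is the differential of $S\mapsto b(p_S)$ at zero. Taking $Y=\dot S$ yields $\delta\ell^TH\delta\ell=\mathcal H(\dot S)$, which is the identity in \eqref{eq:hessian}. If this number vanishes, then $\dot S=0$, so $\delta Z$ is orthogonal to $\mathfrak s$ and commutes with $T$. By Lemma~\ref{lem:weights}, $\delta Z$ is scalar, and $\delta\ell=0$.
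\end{proof}

\begin{corollary}[Uniqueness of balance]
For a fixed AF or ALF marking \eqref{eq:marking}, at most one choice of positive lengths and weights has $\mathsf r_j=\mathsf v_j$ for all $j$. Its length vector is the global minimum of $\Phi$.
\end{corollary}
\begin{proof}
These equations say that the soliton pair is matched and $\nabla\Phi=0$.
\end{proof}

\subsection{The potential of a rod word}
For a self-intersection word $(d_1,\ldots,d_{N-1})$, all $\gamma_j$ in \eqref{eq:jacobi} equal one. Then $Q$ is the intersection matrix of the rod spheres, bordered by the twist. Writing the points of $\X$ as $g\cdot(Q,q)$ and putting $G=(g^Tg)^{-1}$ turns \eqref{eq:max} into
\[
 \Phi(\ell)=-\min\Bigl\{\sum_{j=1}^{N-1}\ell_j\log\det G_j+\frac L2\,(G^{-1})_{11}
 \;:\;G>0,\ \ QG^{-1}Q=G\Bigr\}.
\]
The admissible $G$ are the majorants of the indefinite form $Q$ in the sense of Hermite.

For example, if $N=2$ and $\beta=d_1=0$, the majorants are $\diag(s,1/s)$ with $s>0$. The minimum is at $s=L/(2\ell)$, so $2M=\ell$ and $b=\log(2\ell/L)$. Balance gives the Schwarzschild period $2\pi L=8\pi M$.

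\appendix
\section{The tau factorization}\label{app:tau}

This appendix is independent of the preceding sections and has its own notation, following \cite[Section~2.3]{Aksteiner}. For $a,b\in\mathbb C^n$ and $S\subset[n]=\{1,\ldots,n\}$, put
\begin{gather*}
 M(a)=\Bigl(\frac{1-a_ia_j}{1-b_ib_j}\Bigr)_{i,j=1}^n,\qquad
 \Delta(S)=\prod_{\substack{i<j\\ i,j\in S}}\frac{b_i-b_j}{1-b_ib_j},\qquad
 \Pi=\prod_i(1-b_i^2),\\
 \tau(a)=\sum_{S\subset[n]}\Delta(S)\Delta(S^c)\prod_{i\in S}(-1)^ia_i,\qquad
 \theta=\frac{(-1)^n}{b_1\cdots b_n}.
\end{gather*}
Vectors are multiplied and inverted entrywise, and $\one=(1,\ldots,1)^T$. The proof below combines the classical inverse of a Cauchy matrix \cite{Schechter} with the splitting $I-X^2=(I-X)(I+X)$, familiar from soliton determinants.

\begin{proposition}[Factorization and shift]
As rational functions of $a$ and $b$,
\begin{equation}\label{eq:tau}
 \tau(a)\tau(-a)=\Pi\det M(a),\qquad
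 \tau(ab)\tau(-a/b)=\Pi\det\bigl(M(a)-\theta\one a^T\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Take $b$ generic. The function $\Theta(z)=\prod_j(z-b_j)/(1-b_jz)$ satisfies $\Theta(z)=1/\Theta(1/z)$, so its partial fraction expansion is
\[
 \Theta(z)=\theta+\sum_j\frac{\delta_j}{b_j(1-b_jz)},\qquad \delta_j=\frac1{\Theta'(b_j)}.
\]
Put $C=M(0)$, $D=\diag(\delta_j)$, $A=\diag(a_j)$ and $B=\diag(b_j)$. The values and the divided differences of this expansion at the zeros $b_i$ give
\[
 CDb^{-1}=-\theta\one,\qquad CDC=D^{-1}.
\]
Write $\Delta=\Delta([n])$, and let $C_S$ be the principal submatrix on $S$. Cauchy's determinant formula and the product formula for $\Theta'(b_i)$ read
\[
 \det C_S=\frac{\Delta(S)^2}{\prod_{i\in S}(1-b_i^2)},\qquad
 \prod_{i\in S}\delta_i=\frac{\Delta(S^c)}{\Delta(S)\,\Delta}\prod_{i\in S}(-1)^{i-1}(1-b_i^2).
\]
Expansion in principal minors, followed by multiplication by $C$, therefore gives
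\[
 \tau(a)=\Delta\det(I-DCA)=\frac\Pi\Delta\det(C-D^{-1}A).
\]
The first identity in \eqref{eq:tau} follows by taking determinants in
\[
 (C-D^{-1}A)(I+DCA)=C-ACA=M(a).
\]
For the second, conjugate by $B$ and use $B^{-1}CB^{-1}=C+b^{-1}(b^{-1})^T$ to obtain $\tau(-a/b)=\Delta\det(I+DCAB+Db^{-1}a^T)$. Then take determinants in
\[
 (C-D^{-1}AB)(I+DCAB+Db^{-1}a^T)=M(ab)-(\theta\one+a)a^T=M(a)-\theta\one a^T.\qedhere
\]
\end{proof}

The last determinant in \eqref{eq:tau} equals $\det M(a)-\theta\,\one^T\adj(M(a))\,a$, and $M(-a)=M(a)$. Adding and subtracting the second identity for $a$ and $-a$ gives the symmetric and antisymmetric shift identities of \cite[Propositions~2.1 and~2.2]{Aksteiner}.

\begin{thebibliography}{99}
\bibitem{Aksteiner} S.~Aksteiner, \emph{Pure spinor factorization of Belinski--Zakharov solitons and regular gravitational instantons}, arXiv:2611.03750 (2026).

\bibitem{ADN} L.~Andersson, M.~Dahl and G.~Nilsson, \emph{On the Geroch conjecture for toric gravitational instantons}, arXiv:2610.41875 (2026).

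\bibitem{ADNB} L.~Andersson, M.~Dahl and G.~Nilsson, \emph{On the toric Bando--Kasue--Nakajima conjecture}, arXiv:2611.21430 (2026).

\bibitem{ADN4} L.~Andersson, M.~Dahl and G.~Nilsson, \emph{Toric gravitational instantons with four fixed points}, arXiv:2611.05333 (2026).

\bibitem{BZ} V.~A. Belinski and V.~E. Zakharov, \emph{Integration of the Einstein equations by means of the inverse scattering problem technique and construction of exact soliton solutions}, Sov. Phys. JETP \textbf{48} (1978), 985--994.

\bibitem{Gantmacher} F.~R. Gantmacher, \emph{The theory of matrices}, vol.~1, Chelsea, New York, 1959.

\bibitem{KLM} M.~Kapovich, B.~Leeb and J.~J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009), 297--354.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, pp.~233--243.

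\bibitem{KL} H.~K. Kunduri and J.~Lucietti, \emph{Existence and uniqueness of asymptotically flat toric gravitational instantons}, Lett. Math. Phys. \textbf{111} (2021), 133.

\bibitem{LiSun} M.~Li and S.~Sun, \emph{Gravitational instantons and harmonic maps}, arXiv:2507.15284 (2025).

\bibitem{Schechter} S.~Schechter, \emph{On the inversion of certain matrices}, Math. Tables Aids Comput. \textbf{13} (1959), 73--77.
\end{thebibliography}
\end{document}
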